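\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\B{\mathbb B}
\def\bH{\mathbb H}
\def\E{\mathbb E}
\def\bP{\mathbb P}
\def\h{{\cal H}}
\def\M{{\cal M}}
\def\K{{\cal K}}
\def\D{{\cal D}}
\def\cR{{\cal R}}
\def\a{\mathfrak{a}}
\def\la{\langle}
\def\ra{\rangle}
\def\mlt{\operatorname{Mult}}
\def\re{\operatorname{Re}}
\def\bp{\noindent{\sc Proof: }}
\def\ep{{}{\hfill $\Box$} \vskip 5pt \par}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Universal complete Pick spaces of Dirichlet series with dependent frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
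A Hilbert function space is called universal if every separable complete Pick space has a multiplier algebra that is a complete quotient of its own. McCarthy and Shalit constructed universal spaces of Dirichlet series from multiplicatively independent frequencies. We remove the independence hypothesis: a complete Pick space of Dirichlet series is universal whenever it involves infinitely many primes and its kernel has growth exponent $1$ at the abscissa of convergence. This applies, for instance, to the kernel $1/(2-\zeta(s+\bar u))$. The exponent $1$ cannot be replaced by any smaller number. We also prove that a set of frequencies carries a universal space if and only if it is infinite, and we characterize the spaces for which the quotient map can be chosen weak-$*$ continuous.
\end{abstract}

\section{Introduction}

Let $k$ be a kernel on a set $X$, with Hilbert function space $\h(k)$ and multiplier algebra $\mlt(k)$. All our Hilbert spaces are separable. The kernel has the {\em complete Pick property} if every matrix-valued interpolation problem $x_i\mapsto W_i$ with positive semi-definite Pick matrix $[(I-W_iW_j^*)k(x_i,x_j)]$ is solved by a contractive multiplier. The basic example is the kernel
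\[
\a^d(z,w)=\frac1{1-\la z,w\ra}
\]
of the Drury-Arveson space $H^2_d$ on the unit ball $\B_d$, where $1\le d\le\infty$. We write $\M_d$ for its multiplier algebra and $\a$ for $\a^\infty$. All other examples are described by the following theorem; see \cite{am00} and \cite[Chapters 7 and 8]{am02}.

\begin{theorem}\label{thm:am}
{\rm (McCullough, Quiggin, Agler-McCarthy)} Let $k$ be a Hermitian function on $X\times X$ that has no zeros and is positive on the diagonal. Then $k$ is a complete Pick kernel if and only if each matrix $[1/k(x_i,x_j)]$ has just one positive eigenvalue. In that case there are $b:X\to\B_\infty$ and $\delta:X\to\C\setminus\{0\}$ such that
\begin{equation}\label{eq:rep}
k(x,y)=\delta(x)\overline{\delta(y)}\,\a(b(x),b(y)),
\end{equation}
and $g\mapsto g\circ b$ is a complete quotient map of $\M_\infty$ onto $\mlt(k)$.
\end{theorem}

Here a {\em complete quotient map} is a unital homomorphism that induces a complete isometry of the quotient by its kernel onto the target. Call $k$, or $\h(k)$, {\em universal} if $\M_\infty$ is a complete quotient of $\mlt(k)$. By Theorem~\ref{thm:am}, every complete Pick algebra is then a complete quotient of $\mlt(k)$.

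We are concerned with kernels on the half plane $\bH_0=\{\re s>0\}$ of the form
\begin{equation}\label{eq:k}
k(s,u)=\frac{1}{1-\sum_{n\in A}\beta_n n^{-s-\bar u}}=\sum_{n=1}^\infty a_nn^{-s-\bar u},
\qquad \beta_n>0,\quad \sum_{n\in A}\beta_n=1 .
\end{equation}
The elements of $A\subseteq\{2,3,\dots\}$ are the {\em frequencies}, and the $\beta_n$ are the {\em weights}. By the work of McCarthy and Shalit \cite{ms}, these are, up to a translation and a constant factor, all the unbounded complete Pick kernels $\sum a_nn^{-s-\bar u}$. Their main theorem shows that $k$ is universal when $A$ is infinite and multiplicatively independent. In that case $\mlt(k)$ is even isometrically isomorphic to $\M_\infty$, and they prove that a single multiplicative relation destroys this isomorphism. Ahmed, Das and Sahu \cite{ads1,ads2} later determined the multiplier variety of \eqref{eq:k}, and classified the algebras for large classes of finite sets $A$. As far as we know, the question of universality has not been addressed for kernels such as $1/(2-\zeta(s+\bar u))$, which was introduced in \cite{mcc} and in which every integer $n\ge2$ is a frequency.

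Our main result, Theorem~\ref{thm:main}, allows arbitrary relations among the frequencies. It shows that {\em $k$ is universal whenever infinitely many primes divide elements of $A$ and}
\begin{equation}\label{eq:growth}
\limsup_{\sigma\to0^+}\frac{\log k(\sigma,\sigma)}{\log(1/\sigma)}=1 .
\end{equation}
In fact $\M_\infty$ is then a {\em retract} of $\mlt(k)$: there are unital completely contractive homomorphisms $\M_\infty\to\mlt(k)\to\M_\infty$ whose composition is the identity. The left side of \eqref{eq:growth} always lies in $[0,1]$, and it equals $1$ if $\sum a_nn^{-s}$ has a pole at $0$. The condition is sharp: for every $0<\alpha<1$ there is a kernel with $A=\{2,3,\dots\}$ and $k(\sigma,\sigma)\asymp\sigma^{-\alpha}$ that is not universal (Corollary~\ref{cor:sharp}).

We also show that $A$ admits weights making $k$ universal if and only if $A$ is infinite, and that generic weights then do so (Theorem~\ref{thm:generic}). The quotient maps in these theorems come from limits at the boundary. Theorem~\ref{thm:weak} determines, for every kernel \eqref{eq:k}, whether there is a weak-$*$ continuous one.

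\section{When is one complete Pick algebra a quotient of another?}

A {\em row} for a kernel $k$ on $X$ will mean a map $\Phi:X\to\B_\infty$ such that $(1-\la\Phi(x),\Phi(y)\ra)k(x,y)$ is positive semi-definite. Since $k$ is the product of this kernel and $\a(\Phi(x),\Phi(y))$, the Schur product theorem shows that $g\mapsto g\circ\Phi$ is a completely contractive homomorphism from $\M_\infty$ to $\mlt(k)$.

\begin{definition}
Let $k$ and $\ell$ be complete Pick kernels. We write $k\succeq\ell$ if there is a unital completely contractive homomorphism $\pi:\mlt(k)\to\mlt(\ell)$ such that, for every row $\Psi$ for $\ell$, some row $\Phi$ for $k$ satisfies
\[
\pi(g\circ\Phi)=g\circ\Psi\qquad\text{for all } g\in\M_\infty .
\]
\end{definition}

This relation is transitive. Taking for $\Psi$ the inclusion of $\B_d$ in $\B_\infty$, we see that {\em if $k\succeq\a^d$, then $\M_d$ is a retract, and hence a complete quotient, of $\mlt(k)$.}

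Fix a representation \eqref{eq:rep} of $k$. The map $k_x\mapsto\overline{\delta(x)}\a_{b(x)}$ identifies $\h(k)$ with the closed span $\K\subseteq H^2_\infty$ of the vectors $\a_{b(x)}$. By a {\em point vector} of $k$ we mean a non-zero element of $\K$ of the form $c\,\a_z$, with $c\in\C$ and $z\in\B_\infty$.

A non-zero weak limit $v$ of a sequence of point vectors $c_j\a_{z_j}$ is again a point vector. Indeed, $c_j\to c:=v(0)$, and $z_j$ tends weakly to some $z$ along a subsequence. So $v=c/(1-\la\cdot,z\ra)$, and this function lies in $H^2_\infty$ only if $\|z\|<1$.

Part (b) of the next proposition is modelled on Hoffman's construction of analytic discs in the spectrum of $H^\infty$ from thin sequences \cite{hof}.

\begin{prop}\label{prop:limit}
Let $k$ and $\ell$ be complete Pick kernels, and let $Y$ be a set of uniqueness for $\h(\ell)$. Each of the following conditions implies that $k\succeq\ell$.

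{\rm (a)} There are point vectors $u(y)$ of $k$ with $\la u(y'),u(y)\ra=\ell(y,y')$ for $y,y'\in Y$.

{\rm (b)} The set $Y$ is countable, and there are point vectors $u_j(y)$ of $k$ such that $u_j(y)\to0$ weakly and $\la u_j(y'),u_j(y)\ra\to\ell(y,y')$ for $y,y'\in Y$.
\end{prop}

\bp
Restriction to $Y$ is injective on $\mlt(\ell)$, and it is a complete quotient map by the complete Pick property. So we may regard $\ell$ as a kernel on $Y$. Deleting points, we may also assume that no two of the $\ell_y$ are proportional. They are then linearly independent, by Theorem~\ref{thm:am}.

For $\varphi=g\circ b\in\mlt(k)$ and a point vector $u=c\,\a_z$, put $\varphi[u]=g(z)$. This does not depend on the choice of $g\in\M_\infty$, because a function that vanishes on $b(X)$ is orthogonal to $\K$.

We prove (b) first. Let $Y_j$ consist of the first $j$ points of $Y$, let $r_j=1-2^{-j}$, and choose $\epsilon_j>0$ so that $(1-r_j^2)[\ell(y,y')]_{y,y'\in Y_j}\ge2\epsilon_j^2I$. For a row $\Psi$ for $\ell$, consider the matrices
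\[
P_{ij}=\Big[\big(1-r_ir_j\la\Psi(y),\Psi(y')\ra\big)\,\la u_j(y'),u_i(y)\ra\Big]_{y\in Y_i,\;y'\in Y_j}.
\]
The first factor in each entry has modulus at most $2$, and we have the kernel inequality $(1-r_j^2\la\Psi,\Psi\ra)\ell\ge(1-r_j^2)\ell$. Hence we can inductively replace $(u_j)$ by a subsequence, independent of $\Psi$, for which
\[
P_{jj}\ge\epsilon_j^2I,\qquad \|P_{ij}\|\le2^{-i-j}\epsilon_i\epsilon_j\quad(i\ne j).
\]
As $\sum_j4^{-j}<1$, the block matrix $[P_{ij}]$ is positive semi-definite.

Define $\pi(\varphi)(y)=\lim_j\varphi[u_j(y)]$, the limit being taken along a fixed free ultrafilter. Positivity of Pick matrices passes to the limit, so $\pi$ is a unital completely contractive homomorphism into $\mlt(\ell)$.

Write $u_j(y)=c_j(y)\a_{z_j(y)}$. Up to a diagonal congruence, $[P_{ij}]$ is the Pick matrix of the problem $z_j(y)\mapsto r_j\Psi(y)$, $y\in Y_j$, $j\ge1$. By the complete Pick property of $\a$ and weak-$*$ compactness, this problem is solved by a contractive row multiplier $\Phi$ of $H^2_\infty$. By the maximum principle, $\Phi$ takes values in the open ball. Then $\Phi\circ b$ is a row for $k$, and
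\[
\pi(g\circ\Phi\circ b)(y)=\lim_j g(r_j\Psi(y))=g(\Psi(y)),\qquad g\in\M_\infty .
\]

For (a), write $u(y)=c(y)\a_{z(y)}$ and put $\pi(\varphi)(y)=\varphi[u(y)]$. The problem $z(y)\mapsto\Psi(y)$ has a positive semi-definite Pick matrix because $\Psi$ is a row, and we conclude as before.
\ep

Next we describe the kernels that will occur as limits. Let $E_d=\Q^{d-1}$ for finite $d$, and let $E_\infty$ be the set of finitely supported rational sequences. Both carry the Euclidean norm $|\cdot|$. On $\bH_0\times E_d$ put
\[
h_d\big((z,t),(w,\tau)\big)=\frac1{z+\bar w+|t-\tau|^2}.
\]

\begin{lemma}\label{lem:heat}
The kernel $h_d$ has the complete Pick property, and $h_d\succeq\a^d$.
\end{lemma}

\bp
Let $C(Z,t)=\big(\frac{Z-1}{Z+1},\frac{2t}{Z+1}\big)$ be the Cayley transform. With $Z=z+|t|^2$ and $W=w+|\tau|^2$, a computation gives
\[
h_d\big((z,t),(w,\tau)\big)=\frac{2}{(Z+1)(\overline W+1)}\,\a^d\big(C(Z,t),C(W,\tau)\big).
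\]
Suppose that $g\in H^2_d$ vanishes at all these points $C(Z,t)$. For each finite $m\le d-1$, the function $g\circ C$ is holomorphic on the domain $\{(Z,t)\in\C\times\C^m:\re Z>|t|^2\}$ and vanishes when $t$ is real. So it vanishes identically. Since $C$ maps this domain onto $\B_{m+1}$, we get $g=0$. Now apply Proposition~\ref{prop:limit}(a).
\ep

By a {\em Bernstein function} we shall mean a function
\[
F(s)=cs+\int_{(0,\infty)}(1-e^{-sx})\,d\mu(x),\qquad s\ge0,
\]
where $c\ge0$ and $\mu$ is a positive measure that integrates $\min(1,x)$. On $\bH_0\times E_\infty$ put
\[
\ell_F\big((z,t),(w,\tau)\big)=\frac1{z+\bar w+F(|t-\tau|^2)} .
\]
Gaussian kernels are positive semi-definite, so each matrix $[1/\ell_F(y_i,y_j)]$ is negative semi-definite on the vectors whose entries sum to zero. By Theorem~\ref{thm:am}, $\ell_F$ is a complete Pick kernel. The functions in $\h(\ell_F)$ and $\h(h_d)$ are holomorphic in $z$, so these spaces have countable sets of uniqueness.

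\begin{prop}\label{prop:radial}
If $F$ is a non-zero Bernstein function, then $\ell_F\succeq\a$.
\end{prop}

\bp
The function $G(s)=F(2+s)-F(2)$ is a Bernstein function, and $\gamma:=G'(0)=F'(2)$ is finite and positive. We show that $\ell_F\succeq\ell_G\succeq h_\infty$; Lemma~\ref{lem:heat} then completes the proof.

Let $e_j$ be the standard basis vectors. The kernel functions of $\ell_F$ at the points $(z,t+e_j)$ have constant norm and converge pointwise as $j\to\infty$. So they converge weakly to a point vector $v(z,t)$, whose value at $(w,\tau)$ is $1/(w+\bar z+F(1+|t-\tau|^2))$. Taking a second limit, and writing $\kappa=F(2)/2$, we obtain
\[
\la v(w,\tau),v(z,t)\ra=\frac1{z+\bar w+F(2+|t-\tau|^2)}
=\ell_G\big((z+\kappa,t),(w+\kappa,\tau)\big).
\]
The set $\{\re z>\kappa\}\times E_\infty$ is a set of uniqueness for $\h(\ell_G)$. Thus $\ell_F\succeq\ell_G$ by Proposition~\ref{prop:limit}(a).

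Now let $u_j(z,t)$ be $\sqrt\gamma/j$ times the kernel function of $\ell_G$ at $(\gamma z/j^2,t/j)$. Then
\[
\la u_j(w,\tau),u_j(z,t)\ra=\frac1{z+\bar w+\gamma^{-1}j^2G(|t-\tau|^2/j^2)}
\longrightarrow h_\infty\big((z,t),(w,\tau)\big).
\]
The sequence $u_j(z,t)$ is bounded and tends to zero pointwise, hence weakly. So $\ell_G\succeq h_\infty$ by Proposition~\ref{prop:limit}(b).
\ep

\section{Limits of kernels of Dirichlet series}

Let $k$ be as in \eqref{eq:k}. Then $k(s,u)=\a(f(s),f(u))$, where $f(s)=(\sqrt{\beta_n}\,n^{-s})_{n\in A}$. We regard the weights as a probability measure $\bP$ on $A$, with expectation $\E$.

Let $S$ be the multiplicative monoid generated by $A$. A {\em character} is a map $\chi:S\to\C$ with $\chi(1)=1$ and $\chi(mn)=\chi(m)\chi(n)$. It is {\em admissible} if $\E|\chi|^2<1$, and in that case $x_\chi=(\sqrt{\beta_n}\,\chi(n))_{n\in A}$ is a point of the ball. The first assertion below also follows from the description of the multiplier variety in \cite{ads1}.

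\begin{lemma}\label{lem:char}
If $\chi$ is admissible, then $\a_{x_\chi}$ is a point vector of $k$. Consequently, let $\ell$ be a complete Pick kernel with a countable set of uniqueness $Y$, and suppose there are $T_j\to\infty$ and admissible characters $\chi_{j,y}$ such that
\[
T_j\,\E\big(1-\chi_{j,y}\overline{\chi_{j,y'}}\big)\longrightarrow\frac1{\ell(y,y')},\qquad y,y'\in Y .
\]
Then $k\succeq\ell$.
\end{lemma}

\bp
The power series of any $g\in H^2_\infty$ converges absolutely at each point of the ball. Collecting terms gives $g(x_\chi)=\sum_{m\in S}\gamma_m\chi(m)$, with coefficients $\gamma_m$ that do not depend on $\chi$. If $g\perp\K$, then $\sum\gamma_mm^{-s}=g(f(s))=0$ on $\bH_0$. So every $\gamma_m$ is zero, and $g(x_\chi)=0$. This proves that $\a_{x_\chi}\in\K$.

For the second assertion, apply Proposition~\ref{prop:limit}(b) to the vectors $T_j^{-1/2}\a_{x_{\chi_{j,y}}}$. For each $y$ they are bounded and tend to zero pointwise.
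\ep

Let $r$ be the dimension over $\Q$ of the span of $\{\log n:n\in A\}$. It is finite exactly when only finitely many primes divide elements of $A$. It was asked in \cite{ms} whether $\mlt(k)$ must be isomorphic to $\M_r$, and the answer is negative \cite{ads1}. As a first use of Lemma~\ref{lem:char}, we show that a weaker statement holds.

\begin{theorem}\label{thm:rank}
If $r<\infty$ and $\sum\beta_n(\log n)^2<\infty$, then $\M_r$ is a retract of $\mlt(k)$. In particular this is so whenever $A$ is finite.
\end{theorem}

\bp
The restrictions to $A$ of real completely additive functions form an $r$-dimensional subspace of $L^2(\bP)$. It contains $L(n)=\log n/\E(\log)$, which has mean $1$. So there are real completely additive functions $\theta_1,\dots,\theta_{r-1}$ with $\E\theta_m=0$ and $\E\theta_m\theta_{m'}=2\delta_{mm'}$. For $(z,t)\in\bH_0\times E_r$ put
\[
\chi_{j,(z,t)}=\exp\Big(-\frac{zL}{j}+\frac{i}{\sqrt j}\sum_m t_m\theta_m\Big).
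\]
By Taylor's formula and dominated convergence,
\[
j\,\E\big(1-\chi_{j,(z,t)}\overline{\chi_{j,(w,\tau)}}\big)\longrightarrow z+\bar w+|t-\tau|^2 .
\]
Hence $k\succeq h_r\succeq\a^r$.
\ep

\section{The universality theorem}

Let $L$ be a completely additive function that is positive at every prime, and put
\[
K_L(\sigma)=\sum_{n=1}^\infty a_ne^{-\sigma L(n)},\qquad\sigma>0 .
\]
The principal case is $L=\log$, for which $K_L(2\sigma)=k(\sigma,\sigma)$.

\begin{theorem}\label{thm:main}
Let $k$ be as in \eqref{eq:k}, and suppose that infinitely many primes divide elements of $A$. Assume \eqref{eq:growth}, or more generally that for some $L$ as above
\begin{equation}\label{eq:growthL}
\limsup_{\sigma\to0^+}\frac{\log K_L(\sigma)}{\log(1/\sigma)}=1 .
\end{equation}
Then $\M_\infty$ is a retract of $\mlt(k)$. In particular, $k$ is universal.
\end{theorem}

The hypothesis does not provide even a first moment, so the Gaussian limit used for Theorem~\ref{thm:rank} is not available. Instead we use the large number of primes to obtain a limit that is rotation invariant, in the spirit of Dvoretzky's theorem, and then appeal to Proposition~\ref{prop:radial}.

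The proof rests on two lemmata, in which the hypotheses of the theorem are in force. Put
\[
\phi(z)=\E(1-e^{-zL}),\qquad z\in\bH_0 .
\]
On $(0,\infty)$ we have $\phi=1/K_L$. There $\phi$ is an increasing concave bijection onto $(0,1)$, and so $\sigma/\phi(\sigma)$ is increasing.

The first lemma selects a scale and a system of coordinates. The coordinates come from maximizing a determinant, as in Lewis's work on subspaces of $L_p$ \cite{lew}. What matters is that the bound in (iv) does not depend on $M$.

\begin{lemma}\label{lem:scale}
For every $M\in\N$ there are $T\ge M$, $\sigma>0$, a set $B\subseteq A$ and a completely additive map $\Theta:\N\to\R^M$ such that
\begin{itemize}
\item[\rm(i)] $T\,\bP(A\setminus B)\le1/M$;
\item[\rm(ii)] $T\phi(\sigma)=1$, and $T\phi(\lambda\sigma)=2$ for some $\lambda\in[2,2e^{1/M}]$;
\item[\rm(iii)] $\displaystyle T\,\E\Big[1_B\frac{\la\Theta,v\ra^2}{1+|\Theta|^2}\Big]=\frac{|v|^2}{M}$ for all $v\in\R^M$;
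\item[\rm(iv)] $T\,\E\big[1_B\log(1+|\Theta|^2)\big]\le60$.
\end{itemize}
\end{lemma}

\bp
Choose inductively $n_1,\dots,n_M\in A$ and primes $p_1,\dots,p_M$ such that $p_j$ divides $n_j$ but not $n_1\cdots n_{j-1}$. Let $v_p(n)$ denote the exponent of $p$ in $n$, and let $V$ be a positive multiple of $(v_{p_1},\dots,v_{p_M})$ so small that $|V|\le L$. The vectors $V(n_j)$ form a basis of $\R^M$. So there is $c>0$ with $\max_j|UV(n_j)|\ge c\|U\|$ for every real $M\times M$ matrix $U$.

By \eqref{eq:growthL} we can let $R\to\infty$ along a sequence on which $\phi(1/R)=R^{-1+o(1)}$. In what follows $M$ is fixed and $R$ is a sufficiently large member of this sequence. Let $B=\{n\in A:L(n)\le R\}$, a set which contains $n_1,\dots,n_M$. Let $J$ be the set of powers of $2$ in $[R^{1/4},R^{1/2}]$, so that $|J|\ge\frac13\log R$. Since $\bP(A\setminus B)\le2\phi(1/R)$, every $T\in J$ satisfies (i) and $T\ge M$.

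For $\frac12R^{1/4}\le T\le R^{1/2}$ define $\sigma_T$ by $\phi(\sigma_T)=1/T$. Then $1/R\le\sigma_T\le1$. The quantity $T\sigma_T=\sigma_T/\phi(\sigma_T)$ decreases with $T$, and lies between $1/(R\phi(1/R))=R^{o(1)}$ and $1/\phi(1)$. So $\lambda_T:=\sigma_{T/2}/\sigma_T\ge2$, and by telescoping
\[
\sum_{T\in J}\log(\lambda_T/2)=o(\log R).
\]
Thus (ii) holds, with $\sigma=\sigma_T$ and $\lambda=\lambda_T$, for all but $o(\log R)$ elements of $J$.

For the same range of $T$ define
\[
W(T)=\sup_{U}\Big\{\frac2M\log|\det U|-T\,\E\big[1_B\log(1+|UV|^2)\big]\Big\},
\]
where $U$ runs over the invertible matrices. We have $T\beta_{n_j}\ge2$ for each $j$, so the expression in braces is at most
\[
2\log\|U\|-2\log(1+c^2\|U\|^2).
\]
Hence $W(T)$ is bounded above independently of $R$ and $T$. The expression tends to $-\infty$ when $\|U\|\to\infty$ or $\det U\to0$, so the supremum is attained at some $U_T$. Put $\Theta=U_TV$, which is bounded on $B$. Substituting $U=(I+\epsilon vv^{t})U_T$ and differentiating at $\epsilon=0$ gives (iii).

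It remains to arrange (iv). Using $U_T$ as a competitor in $W(T/2)$ gives
\begin{equation}\label{eq:incr}
0\le T\,\E\big[1_B\log(1+|\Theta|^2)\big]\le2\big(W(T/2)-W(T)\big).
\end{equation}
The choice $U=R^{-2}I$ shows that $W(T)\ge-4\log R-1$. Therefore
\[
\sum_{T\in J}\big(W(T/2)-W(T)\big)\le5\log R\le15|J| .
\]
At least half of the terms in this sum are at most $30$, and for those $T$ inequality \eqref{eq:incr} gives (iv). One of them also satisfies (ii).
\ep

For each $M$ fix $T,\sigma,B,\Theta$ as in Lemma~\ref{lem:scale}; we suppress their dependence on $M$. The second lemma adapts, to measures of large total mass, the principle that typical projections of a high-dimensional distribution are close to mixtures of Gaussians \cite{df,dhv}. We use the Gaussian Poincar\'e inequality: if $g$ is a standard Gaussian vector in $\R^M$ and $u$ is a real $C^1$ function, then the variance of $u(g)$ is at most the mean of $|\nabla u(g)|^2$.

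\begin{lemma}\label{lem:section}
There are a non-zero Bernstein function $F$ and $\Q$-linear maps $\xi_M:E_\infty\to\R^M$ such that, as $M\to\infty$ along a subsequence,
\[
T\,\E\big(1-e^{i\la\xi_M(t),\Theta\ra}\big)\longrightarrow F(|t|^2)\qquad\text{for every } t\in E_\infty .
\]
\end{lemma}

\bp
Let $B'=\{n\in B:1+|\Theta(n)|^2\le M^{1/4}\}$. By (i) and (iv),
\begin{equation}\label{eq:tail}
T\,\bP(A\setminus B')\le\frac1M+\frac{240}{\log M}\longrightarrow0 .
\end{equation}
Let $\nu$ be the image under $\Theta$ of the restriction of $T\bP$ to $B'$. Then
\begin{equation}\label{eq:nu}
\int\la y,v\ra^2\,d\nu(y)\le M^{-3/4}|v|^2,\qquad
\int\frac{|y|^2}{1+|y|^2}\,d\nu(y)\longrightarrow1 .
\end{equation}
The first statement is immediate from (iii). For the second, sum (iii) over an orthonormal basis and use \eqref{eq:tail}.

Let $Q$ be an orthogonal projection of rank $M-1$ that annihilates $\int y\,d\nu(y)$, and put
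\[
\psi_M(x)=\int\big(1-e^{i\la x,Qy\ra}\big)\,d\nu(y),\qquad
F_M(s)=\int\big(1-e^{-s|Qy|^2}\big)\,d\nu(y).
\]
Since $\int Qy\,d\nu=0$, the Cauchy-Schwarz inequality and \eqref{eq:nu} bound the directional derivatives of $\psi_M$:
\[
|\partial_v\psi_M(x)|=\Big|\int\la v,Qy\ra\big(1-e^{i\la x,Qy\ra}\big)\,d\nu(y)\Big|\le M^{-3/4}|v|\,|x| .
\]
If $g$ is a standard Gaussian vector, then $\psi_M(\sqrt{2s}\,g)$ has mean $F_M(s)$. The Poincar\'e inequality, applied to the real and imaginary parts, gives
\begin{equation}\label{eq:var}
\operatorname{Var}\psi_M(\sqrt{2s}\,g)\le2\cdot2s\cdot M^{-3/2}\cdot2sM=8s^2M^{-1/2}.
\end{equation}

Let $\rho_M$ be the image of the measure $\frac{|Qy|^2}{1+|Qy|^2}\,d\nu(y)$ under $y\mapsto|Qy|^2$. Then
\[
F_M(s)=\int_{[0,\infty)}(1-e^{-sx})\,\frac{1+x}{x}\,d\rho_M(x),
\]
where the integrand, given the value $s$ at $x=0$, is bounded and continuous. By \eqref{eq:nu} we have $\int(|y|^2-|Qy|^2)\,d\nu\le M^{-3/4}$, so the mass of $\rho_M$ tends to $1$. By (iv) we have $\int\log(1+x)\,d\rho_M\le60$, so these measures are tight. Pass to a subsequence along which $\rho_M$ converges weakly to a probability measure on $[0,\infty)$, and along which $\sum M^{-1/2}<\infty$. Then $F_M$ converges pointwise to a non-zero Bernstein function $F$.

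Finally, take independent standard Gaussian vectors $g_{M,1},g_{M,2},\dots$ in $\R^M$, and let $x_M(t)=\sqrt2\sum_jt_jg_{M,j}$. This vector is distributed like $\sqrt{2|t|^2}\,g$. By \eqref{eq:var}, $\psi_M(x_M(t))\to F(|t|^2)$ almost surely, for each of the countably many $t\in E_\infty$. Fix an outcome for which all these limits hold, and put $\xi_M=Qx_M$. The lemma now follows from \eqref{eq:tail}.
\ep

\noindent{\sc Proof of Theorem \ref{thm:main}: }
The functions $\phi_M(z)=T\phi(\sigma z)$ are holomorphic on $\bH_0$, have positive real part, and equal $1$ at $z=1$. So they form a normal family. If $\phi_\infty$ is a limit point, then $\phi_\infty(x)/x$ is non-increasing on $(0,\infty)$, and by (ii) it equals $1$ at both $x=1$ and $x=2$. The identity theorem gives $\phi_\infty(z)=z$. Thus $\phi_M(z)\to z$ on $\bH_0$.

For $(z,t)\in\bH_0\times E_\infty$ define the admissible character
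\[
\chi_{M,(z,t)}=\exp\big(-z\sigma L+i\la\xi_M(t),\Theta\ra\big).
\]
Then $\chi_{M,(z,t)}\overline{\chi_{M,(w,\tau)}}=pq$, where $p=e^{-(z+\bar w)\sigma L}$ and $q=e^{i\la\xi_M(t-\tau),\Theta\ra}$. Write
\[
1-pq=(1-p)+(1-q)-(1-p)(1-q).
\]
Along the subsequence of Lemma~\ref{lem:section}, $T\E(1-p)\to z+\bar w$ and $T\E(1-q)\to F(|t-\tau|^2)$. Moreover,
\[
T\E|1-p|^2=2\re\phi_M(z+\bar w)-\phi_M\big(2\re(z+\bar w)\big)\longrightarrow0,
\]
while $T\E|1-q|^2=2\re T\E(1-q)$ stays bounded. By the Cauchy-Schwarz inequality the third term contributes nothing in the limit, and
\[
T\,\E\big(1-\chi_{M,(z,t)}\overline{\chi_{M,(w,\tau)}}\big)\longrightarrow z+\bar w+F(|t-\tau|^2).
\]
Lemma~\ref{lem:char} and Proposition~\ref{prop:radial} now give $k\succeq\ell_F\succeq\a$.
\ep

\begin{cor}\label{cor:mean}
Suppose that infinitely many primes divide elements of $A$, and that $\sum_n\beta_nv_p(n)<\infty$ for each prime $p$. Then $\M_\infty$ is a retract of $\mlt(k)$.
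\end{cor}

\bp
Choose the numbers $L(p)>0$ so small that $\E L<\infty$. Then $K_L(\sigma)\ge1/(\sigma\E L)$, which gives \eqref{eq:growthL}.
\ep

The corollary applies to every choice of weights when $A$ is an infinite set of square-free integers. The set of primes, which is the case treated in \cite[Section 5]{ms}, is one example. It also shows that $\eta(s+\bar u)$ is a universal kernel for each of the three functions
\[
\eta(s)=\frac1{2-\zeta(s)},\qquad
\eta(s)=\frac{\zeta(s)}{\zeta(s)+\zeta'(s)},\qquad
\eta(s)=\frac{\zeta(2s)}{2\zeta(2s)-\zeta(s)}
\]
listed in \cite[Section 4]{ms}. Indeed, after a translation their weights are $n^{-\rho}$, $\Lambda(n)n^{-\rho}$ and $|\mu(n)|n^{-\rho}$, in each case for some $\rho>1$. Here $\Lambda$ and $\mu$ are the functions of von Mangoldt and M\"obius.

\section{Which spaces are not universal?}

We now show that neither of the two hypotheses in Theorem~\ref{thm:main} can be omitted. For a different obstruction to realizing a given algebra as a quotient of $\M_d$ with $d$ finite, see \cite{har}.

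\begin{theorem}\label{thm:not}
Let $k$ be as in \eqref{eq:k}.

{\rm (a)} If $0<\alpha<1$, then $k^\alpha$ is again of the form \eqref{eq:k}, and it is not universal.

{\rm (b)} If $A$ is finite, then $k$ is not universal.
\end{theorem}

\bp
Fix $D\le\infty$. For $m>0$ let $\D_m$ be the space on $\B_D$ with kernel $(1-\la z,w\ra)^{-m}$, and denote its norm by $\|\cdot\|_m$. For $0<\alpha<1$ the Taylor coefficients of $1-(1-x)^\alpha$ of order at least one are positive and sum to $1$. So $k^\alpha$ has the form \eqref{eq:k}, and $\D_\alpha$ is a complete Pick space. It follows that composition with $f$ is a complete quotient map of $\mlt(\D_\alpha)$ onto $\mlt(k^\alpha)$, where $D=|A|$. The same is true for $\alpha=1$. It therefore suffices to show that $\D_\alpha$ is not universal if $\alpha<1$, or if $\alpha=1$ and $D<\infty$.

Choose $N\in\N$, and put $d=2N+2$. In the first case take $N$ so large that $\alpha+2N\ge d\alpha$. In the second case take $N$ so large that $1+2N\ge D$.

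Let $\Phi=(\varphi_1,\dots,\varphi_d):\B_D\to\B_d$ be a contractive row multiplier of $\D_\alpha$, and hence of $\D_m$ for every $m\ge\alpha$. Let $\Phi^{\otimes n}$ be the {\em column} whose entries are the $d^n$ products $\varphi_{i_1}\cdots\varphi_{i_n}$, and let $C_m(n)$ be its multiplier norm on $\D_m$. We claim that
\begin{equation}\label{eq:col}
C_\alpha(n)\le c\,n^N\qquad(n\ge N).
\end{equation}
Here and below, $c$ denotes constants that depend on neither $n$ nor $\Phi$.

First we check that $C_m(n)\le1$ for $m=\alpha+2N$. It is enough to do this for $n=1$. In the second case $\D_m$ is the Hardy space or a weighted Bergman space, so $C_m(1)=\sup\|\Phi(z)\|\le1$. In the first case we use that the column of coordinate functions is a contractive multiplier of the Hardy space of $\B_d$. Treating $\Phi(z)$ as a column vector, we deduce that
\[
\frac{I_d-\Phi(z)\Phi(w)^*}{(1-\la\Phi(z),\Phi(w)\ra)^d}\cdot
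\left(\frac{1-\la\Phi(z),\Phi(w)\ra}{(1-\la z,w\ra)^\alpha}\right)^{d}\cdot
\frac1{(1-\la z,w\ra)^{m-d\alpha}}
\]
is a product of positive semi-definite kernels. Its positivity says that $C_m(1)\le1$.

Let $\cR$ be the radial derivative. If $h=\sum h_j$ is the homogeneous expansion of $h$, then
\[
\|h\|_m^2=\sum_j\frac{j!}{m(m+1)\cdots(m+j-1)}\,\|h_j\|_1^2 .
\]
Hence $\|h\|_m$ is comparable to $\|h\|_{m+2}+\|\cR h\|_{m+2}$, also for vector-valued $h$, with constants depending only on $m$. For $m\ge\alpha$, the identity $(\cR\varphi_i)h=\cR(\varphi_ih)-\varphi_i\cR h$ then gives $\|(\cR\Phi)h\|_{m+2}\le c\|h\|_m$. By the Leibniz rule, $\cR(\Phi^{\otimes n}h)$ is the sum of $\Phi^{\otimes n}\cR h$ and $n$ columns, each a rearrangement of $\Phi^{\otimes(n-1)}\otimes(\cR\Phi)h$. Therefore
\[
C_m(n)\le c\,\big(C_{m+2}(n)+n\,C_{m+2}(n-1)\big),\qquad m\ge\alpha .
\]
Applying this $N$ times proves \eqref{eq:col}.

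Suppose now that $\D_\alpha$ is universal, so that there is a complete quotient map of $\mlt(\D_\alpha)$ onto $\M_d$. For $0<\rho<1$ the row $\rho(z_1,\dots,z_d)$ lifts to a row $\Phi$ of norm less than $1$. In $H^2_d$, the column $z^{\otimes n}$ sends the constant function $1$ to a vector whose squared norm is
\[
\sum_{|\gamma|=n}\frac{n!}{\gamma!}\,\|z^\gamma\|^2=\binom{n+d-1}{d-1}.
\]
So $\rho^{2n}\binom{n+d-1}{d-1}\le c^2n^{2N}$ by \eqref{eq:col}. Let $\rho\to1$ and then $n\to\infty$. We obtain $d-1\le2N$, contrary to the choice of $d$.
\ep

\begin{cor}\label{cor:sharp}
For every $0<\alpha<1$ there is a kernel of the form \eqref{eq:k}, with $A=\{2,3,\dots\}$ and $k(\sigma,\sigma)\asymp\sigma^{-\alpha}$ as $\sigma\to0^+$, that is not universal.
\end{cor}

\bp
Let $k_0$ have the primes as its frequencies, with weights proportional to $p^{-2}$. Then $k_0(\sigma,\sigma)\asymp1/\sigma$, and we take $k=k_0^\alpha$.
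\ep

Part (b) of Theorem~\ref{thm:not} is the only obstruction that depends on the frequencies alone. The construction that proves this is an analogue of Doeblin's universal probability laws \cite[Section XVII.9]{fel}.

\begin{theorem}\label{thm:generic}
A set $A$ is the set of frequencies of a universal kernel \eqref{eq:k} if and only if it is infinite. In that case $\M_\infty$ is a retract of $\mlt(k)$ for a residual set of weights in the $\ell^1$ metric.
\end{theorem}

\bp
Necessity is Theorem~\ref{thm:not}(b). Let $A$ be infinite, and let $\Delta$ be the complete metric space of all probability vectors on $A$. The strictly positive vectors form a residual subset of $\Delta$.

Choose a dense sequence of distinct points $\omega^1,\omega^2,\dots$ in $\T^\infty$, and put $y_a=(2^{-m}\omega^a_m)_{m\ge1}\in\B_\infty$. These points form a set of uniqueness for $H^2_\infty$. Indeed, for $g=\sum c_\gamma z^\gamma$ in $H^2_\infty$, the function $\omega\mapsto g((2^{-m}\omega_m))$ has an absolutely convergent Fourier series whose coefficients are non-zero multiples of the $c_\gamma$.

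Let $G_j$ be the set of $\beta\in\Delta$ for which there are $T>j$ and $s_1,\dots,s_j\in\bH_0$ with
\begin{equation}\label{eq:Gj}
\Big|T\Big(1-\sum_n\beta_nn^{-s_a-\bar s_b}\Big)-\big(1-\la y_a,y_b\ra\big)\Big|<\frac1j,\qquad a,b\le j .
\end{equation}
Each $G_j$ is open. By Lemma~\ref{lem:char}, $k\succeq\a$ for every strictly positive $\beta\in\bigcap_jG_j$. By Baire's theorem it remains to prove that $G_j$ is dense.

Let $\beta^0\in\Delta$ have finite support, with largest element $q_0$. Fix $0<\epsilon<1/j$, and fix $d$ with $\sum_{m>d}4^{-m}<1/j$. Given $0<\eta<1/2$, choose $q_1,\dots,q_d\in A$ with $\log q_m\ge\eta^{-1}\log q_{m-1}$. Put $\sigma=\eta/\log q_d$, and choose $q_{d+1}\in A$ with $q_{d+1}^{-\sigma}\le\eta$. For each $a\le j$ choose successively real numbers $t_1,\dots,t_d$ such that
\[
|t_m|\le\frac{\pi}{\log q_m},\qquad q_m^{-i(t_1+\dots+t_m)}=\omega^a_m ,
\]
and let $s_a=\sigma+i(t_1+\dots+t_d)$. We have $|t_{m+1}+\dots+t_d|\log q_m\le2\pi\eta$ for $0\le m<d$. Therefore
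\[
n^{-s_a}=1+O(\eta)\ \ (n\le q_0),\qquad
q_m^{-s_a}=\omega^a_m+O(\eta)\ \ (1\le m\le d),\qquad
q_{d+1}^{-s_a}=O(\eta).
\]
Let $\beta^1\in\Delta$ give mass $4^{-m}$ to $q_m$ for $1\le m\le d$, and the remaining mass to $q_{d+1}$. For $\beta=(1-\epsilon)\beta^0+\epsilon\beta^1$ and $T=1/\epsilon$, the left side of \eqref{eq:Gj} is at most $\sum_{m>d}4^{-m}+O(\eta/\epsilon)$. So $\beta\in G_j$ when $\eta$ is small, and $\|\beta-\beta^0\|_1\le2\epsilon$.
\ep

Taking $A=\{2,4,8,\dots\}$ and $z=2^{-s}$, we find in particular that there is a universal complete Pick space on the unit disk with a kernel of the form $\sum c_m(z\bar w)^m$.

\section{When can the quotient map be weak-$*$ continuous?}

This question has a complete answer in terms of factorizations. For finite $A$, the partitions that appear below correspond to the Cayley structures used by Ilten and Zotine \cite{iz} to describe the linear subspaces of a toric variety.

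\begin{theorem}\label{thm:weak}
Let $k$ be as in \eqref{eq:k}, and let $1\le d\le\infty$. There is a weak-$*$ continuous complete quotient map of $\mlt(k)$ onto $\M_d$ if and only if there are a character $\chi\ge0$ and a partition of $\{n\in A:\chi(n)>0\}$ into a possibly empty set $A_0$ and $d$ non-empty sets $A_1,A_2,\dots$ such that
\begin{itemize}
\item[\rm(i)] the sums $w_i=\sum_{n\in A_i}\beta_n\chi(n)$ are finite, and $w_0<1$;
\item[\rm(ii)] if $\chi(m)>0$ and $i\ge1$, then all factorizations of $m$ into elements of $A$ contain the same number $e_i(m)$ of factors from $A_i$.
\end{itemize}
\end{theorem}

\bp
Suppose that such $\chi$ and $A_i$ exist. For $z\in\B_d$ define a character by
\[
\chi_z(m)=\sqrt{\chi(m)}\,\prod_{i\ge1}\Big(\sqrt{\tfrac{1-w_0}{w_i}}\;z_i\Big)^{e_i(m)},
\]
with the value $0$ if $\chi(m)=0$. Then $\E(1-\chi_z\overline{\chi_{z'}})=(1-w_0)(1-\la z,z'\ra)$. Lemma~\ref{lem:char} and Proposition~\ref{prop:limit}(a) give a complete quotient map onto $\M_d$. Up to unitary equivalence, this map is compression to the closed span of the corresponding point vectors. So it is weak-$*$ continuous.

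Conversely, let $\pi$ be a weak-$*$ continuous complete quotient map. The functions $\psi_n=\sqrt{\beta_n}\,\pi(n^{-s})$, $n\in A$, form a contractive row multiplier $\Psi$ of $H^2_d$. We have $\|\Psi(z)\|<1$ for every $z$. Otherwise the powers of $\la f(\cdot),\Psi(z)\ra$ would tend to $0$ weak-$*$, while their images take the value $1$ at $z$. Since the polynomials are weak-$*$ dense in $\M_\infty$, it follows that $\pi(g\circ f)=g\circ\Psi$ for all $g\in\M_\infty$.

Lift the finite rows $\rho(z_1,\dots,z_j)$, $\rho<1$, to $\M_\infty$ and take a weak-$*$ limit. This gives a contractive row multiplier $\Phi$ with $\Phi\circ\Psi(z)=z$. Consequently both
\[
\Gamma(z,z')=\frac{1-\la\Psi(z),\Psi(z')\ra}{1-\la z,z'\ra}
\]
and $1/\Gamma$ are positive semi-definite. Comparing $2\times2$ minors gives $|\Gamma(z,z')|^2=\Gamma(z,z)\Gamma(z',z')$, so $\Gamma(z,z')=\delta(z)\overline{\delta(z')}$ for a function $\delta$ without zeros. With $l_1=1/\delta$ and $l_n=\psi_n/\delta$ for $n\in A$, this reads
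\begin{equation}\label{eq:affine}
l_1(z)\overline{l_1(z')}+\la z,z'\ra=1+\sum_{n\in A}l_n(z)\overline{l_n(z')} .
\end{equation}
The Hilbert space of the kernel on the left consists of the sums of a multiple of $l_1$ and a linear function. By \eqref{eq:affine} it contains $1$ and every $l_n$. Hence $l_1$ is affine, and then so is every $l_n$.

Regard the $l_n$, $n\in A\cup\{1\}$, as linear forms in $(1,z)$, and sort the non-zero ones into classes of proportional forms. The function $1-\la z,z'\ra$ has rank $d+1$, so by \eqref{eq:affine} there are at least $d+1$ classes. Choose representatives $\lambda_0=l_1,\lambda_1,\lambda_2,\dots$. For $i\le d$, let $A_i$ consist of those $n\in A$ for which $l_n$ is in the class of $\lambda_i$.

By unique factorization of polynomials, for each $m\in S$ the function $\pi(m^{-s})$ either is zero or has a unique expression $c\prod_{i\ge1}(\lambda_i/\lambda_0)^{e_i}$ with $c\neq0$. Put $\chi(m)=|c|^2$ if it has such an expression with $e_i=0$ for all $i>d$, and put $\chi(m)=0$ otherwise. Then $\chi$ is a character. When $\chi(m)>0$, the exponent $e_i$ counts the factors from $A_i$ in any factorization of $m$, which proves (ii). Finally,
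\[
w_i\,|\lambda_i(z)/\lambda_0(z)|^2=\sum_{n\in A_i}|\psi_n(z)|^2<1
\]
wherever $\lambda_i(z)\ne0$, which proves (i).
\ep

Suppose that $n^2\in A$ whenever $n\in A$. Then (ii) fails for $m=n^2$ with $n\in A_1$. So the multiplier algebra of $1/(2-\zeta(s+\bar u))$ has no weak-$*$ continuous complete quotient map even onto $H^\infty=\M_1$, although $\M_\infty$ is a retract of it. The homomorphisms in Theorem~\ref{thm:main} therefore cannot in general be chosen weak-$*$ continuous.

Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp} identify the growth exponent that forces universality. Without weak-$*$ continuity, however, we have not found a condition on an individual sequence of weights that is both necessary and sufficient. Nor have we shown that the dimension in Theorem~\ref{thm:rank} is the largest possible for finite $A$; for infinite $A$ a kernel of finite rank can be universal, by Theorem~\ref{thm:generic}.

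\begin{question}
Let $A$ be finite, and suppose that $\M_d$ is a complete quotient of $\mlt(k)$. Must $d\le r$?
\end{question}

\end{document}
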